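# Oversampled Battle–Lemarié systems: the exact smoothness range and all admissible shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Haar proved that a Battle–Lemarié basis together with its half-integer shifts characterizes Besov and Triebel–Lizorkin spaces in a certain range of smoothness. We allow an arbitrary shift at each level and determine, for every order and all $s,p,q$, exactly when the characterization holds. In particular, every constant non-integer shift works, and Haar's range is sharp. We also determine exactly when the basis alone gives an equivalent quasi-norm. For the Haar basis this answers questions of Garrigós, Seeger and Ullrich.

## 1. Introduction

### Setting

Fix an integer $n\ge0$ and put $m=n+1$. A *spline* is a piecewise polynomial of degree at most $n$ and class $C^{n-1}$, with no continuity required if $n=0$. Let $V_j$ be the space of splines in $L_2(\mathbb R)$ with knots in $2^{-j}\mathbb Z$. A *Battle–Lemarié system* is a pair of real, exponentially decaying functions $\Psi,\psi$ whose integer translates are orthonormal bases of $V_0$ and $V_1\ominus V_0$. The Haar system is an example with $n=0$.

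Let $s\in\mathbb R$ and $0<p,q\le\infty$. We treat two cases together:

- $A=B^s_{p,q}(\mathbb R)$, with $X=\ell_q(L_p)$ and $(r,\tau)=(p,q)$;
- $A=F^s_{p,q}(\mathbb R)$, $p<\infty$, with $X=L_p(\ell_q)$ and $(r,\tau)=(q,p)$.

Put
$$t=s-n,\qquad \sigma=\max(1/p,1/r).$$
Let $I_{j,k}=2^{-j}[k,k+1)$ for $j\ge0$, and $I_{-1,k}=I_{0,k}$. For an array $c=(c_{j,k})_{j\ge-1,\,k\in\mathbb Z}$, with undefined rows taken to be zero, write
$$c_j=\sum_k|c_{j,k}|1_{I_{j,k}},\qquad \|c\|_{(s)}=\|(2^{js}c_j)_j\|_X .$$

Let $\theta=(\theta_j)_{j\ge0}$ be any sequence in $[-\frac12,\frac12]$. With $g_{j,z}(x)=2^jg(2^jx-z)$, define
$$d_{-1,k}=\langle f,\Psi_{0,k}\rangle,\qquad d_{j,k}=\langle f,\psi_{j,k}\rangle,\qquad d^\theta_{j,k}=\langle f,\psi_{j,k+\theta_j}\rangle\quad(j\ge0),$$
$$\mathcal N_\theta(f)=\|d\|_{(s)}+\|d^\theta\|_{(s)} .$$
Thus $\theta\equiv0$ means no oversampling, and $\theta\equiv\frac12$ is the frame of [H] and [GSU].

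These pairings make sense on the space $\mathcal R$ of $m$-th distributional derivatives of continuous functions of polynomial growth (see §2). We study two properties.

- **(Eq)** $\mathcal N_\theta(f)\approx\|f\|_A$ for all Schwartz functions $f$.
- **(Ch)** $A=\{f\in\mathcal R:\mathcal N_\theta(f)<\infty\}$, and $\mathcal N_\theta\approx\|\cdot\|_A$ on $A$.

### Previous results

The main theorems of A. Haar [H] give the characterization for $\theta\equiv\frac12$ in the range
$$\sigma-m<s<m,\tag{R}$$
except for $F^s_{p,\infty}$ with $p>1$. He asks whether other shifts, such as $\frac13$, can be used, and notes that his method needs half-integers. He proves the lower bound in (R) optimal in some cases, and leaves its dependence on $q$ open.

The case $n=0$, $\theta\equiv\frac12$ is due to Garrigós, Seeger and Ullrich [GSU], who also give necessary conditions. Jaffard and Krim [JK] characterized Hölder spaces using Haar bases translated by thirds. Hur and Ron [HR] studied related piecewise constant frames.

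For $\theta\equiv0$, Triebel [T3] proved the characterization in regime I below for Besov spaces, and for $F$-spaces in a subrange that includes all $1<p,q<\infty$. For $1<p,q<\infty$ his range of unconditionality is sharp [SU, Sr].

For $n=0$, it is shown in [GSU] that $\mathcal N_0$ is still an equivalent quasi-norm on $B^s_{p,q}$ when $1/p<s<1$, but not on $B^{1/p}_{p,\infty}$. In [GSU, §1.7] the authors ask what happens at $s=1/p$ for Schwartz functions and for $q<\infty$. They also ask for the optimal analogue for $F$-spaces.

### New results

Consider a divergence condition and a bounded gap condition.

- **(D)** $(2^{j(t-1/p)}\theta_j)_j\notin\ell_\tau$.
- **(G)** There is $K\in\mathbb N$ such that $\max_{j\le l\le j+K}|\theta_l|\ge1/K$ for all $j$.

**Theorem 1.** (a) If (R) fails, then (Eq) and (Ch) fail for every $\theta$.

(b) If (R) holds, the following table covers all cases.

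| Regime | Parameters | (Eq) holds | (Ch) holds |
|---|---|---|---|
| I | $t<\min(1/p,1/r)$ | always | always |
| II | $t>1/p$ and $t\ne1/r$ | always | iff (D) |
| III | $t=1/p$, or $t=1/r$, or $1/r<t<1/p$ | iff (G) | iff (G) |

Whenever (Eq) holds, the equivalence holds on all of $A$.

Here are three special cases.

1. **Constant shifts.** For any constant $\theta\ne0$, (Ch) holds if and only if (R) holds. This contains the main theorems of [H], adds the missing case $q=\infty$, and settles the questions on other shifts and on optimality. In regime II, it is enough to use the shift on any infinite set of levels.

2. **No oversampling.** On $B^s_{p,q}$, $\mathcal N_0$ is an equivalent quasi-norm if and only if (R) holds and $t\ne1/p$. On $F^s_{p,q}$ one must also exclude $t=1/q$ and $1/q<t<1/p$. This answers the questions from [GSU] above. For example, for $2<p<\infty$ the ordinary Haar coefficients give an equivalent norm on the Sobolev space $F^s_{p,2}$ exactly when
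$$s\in(-\tfrac12,1)\setminus\{\tfrac1p,\tfrac12\}.$$

3. **Two translated bases.** Adding the wavelets translated by $x_0$ corresponds to $\theta_j\equiv2^jx_0\pmod 1$. Then $|\theta_{j+1}|\le2|\theta_j|$, with equality if $|\theta_j|\le\frac14$. So in regime II, (Ch) holds iff $x_0$ is not a dyadic rational. In regime III it holds iff $\inf_{j\ge0}\operatorname{dist}(2^jx_0,\mathbb Z)>0$, which is the condition Mei [M] used for BMO.

We also classify the shifts at the endpoint $s=m$.

**Theorem 2.** Let $1\le p\le\infty$, and form $\mathcal N_\theta$ with $s=m$ and $X=\ell_\infty(L_p)$. Let $W=W^m_p(\mathbb R)$ if $p>1$. If $p=1$, let $W$ be the space of $f\in L_1$ for which $f^{(m)}$ is a finite measure. Then (Ch) holds with $W$ in place of $A$ if and only if
$$\sup_j2^{j(1-1/p)}|\theta_j|=\infty\quad(p>1),\qquad\quad \limsup_j|\theta_j|>0\quad(p=1).$$

This was known for $\theta\equiv\frac12$ when $p>1$ [H] or $n=0$ [GSU].

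Both theorems remain true if $\mathcal R$ is replaced by the smaller reference space $\mathcal B=B^{-m}_{\infty,1}$ of [H]. Indeed, the spaces characterized lie in $\mathcal B$, and all our counterexamples are bounded functions.

### Method

Let $J$ be the array of jumps of the $n$-th derivatives of the projections of $f$ onto the spaces $V_j$. We show that
$$\|f\|_A\approx\|d\|_{(s)}+\|J\|_{(t)},\qquad \mathcal N_\theta(f)\approx\|d\|_{(s)}+\|\theta J\|_{(t)},$$
where $(\theta J)_{j,k}=\theta_jJ_{j,k}$. The array $d$ controls the change of $J$ from one level to the next. The problem thus becomes one about discrete Hardy inequalities.

The case $t>\sigma$ is close in spirit to the bootstrapping in [GSU, §7]. The case $1/p<t<1/q$ uses a stopping-time argument. Our multiscale counterexamples are modelled on those of [SU, Sr].

## 2. Preliminaries

### Maximal functions

Let $M$ be the Hardy–Littlewood maximal operator and $M_wh=(M|h|^w)^{1/w}$. By the Hardy–Littlewood and Fefferman–Stein inequalities [FS], $(h_j)\mapsto(M_wh_j)$ is bounded on $X$ if $1/w>\sigma$.

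Throughout, $a>\sigma$ is taken as close to $\sigma$ as needed. In particular, $a<s+m$ whenever $s>\sigma-m$. Put
$$c_j^*(x)=\sup_k|c_{j,k}|(1+|2^jx-k|)^{-a},$$
with the dilation $2^j$ replaced by $1$ when $j=-1$. Then $c_j\lesssim c_j^*\lesssim M_{1/a}c_j$. Hence, for every $s$ and every rapidly decreasing $g$,
$$\|(2^{js}c_j^*)\|_X\approx\|c\|_{(s)},\qquad \sum_k|c_{j,k}\,g(2^jx-k)|\lesssim c_j^*(x).\tag{1}$$
In particular, convolving the rows with an exponentially decaying sequence, or shifting them by bounded amounts, is bounded in $\|\cdot\|_{(s)}$.

The $\min(1,p,q)$-th power of $\|\cdot\|_X$ is subadditive. So for functions $H_l\ge0$,
$$\Big\|\Big(2^{js}\sum_{l\ge j}2^{-(l-j)(m-a)}H_l\Big)_j\Big\|_X\lesssim\|(2^{ls}H_l)\|_X\quad\text{if }s>a-m,\tag{2}$$
$$\Big\|\Big(2^{js}\sum_{l\le j}2^{-(j-l)m}H_l\Big)_j\Big\|_X\lesssim\|(2^{ls}H_l)\|_X\quad\text{if }s<m.\tag{3}$$

### The pairing

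Let $\mathcal T$ consist of the bounded, rapidly decreasing functions $g$ for which $g^{(m)}$ is a measure with all absolute moments finite. For $f=u^{(m)}\in\mathcal R$ and $g\in\mathcal T$ set
$$\langle f,g\rangle=(-1)^m\int u\,dg^{(m)}.\tag{4}$$
Mollifying $g$ shows that this does not depend on $u$, and that it equals $\int fg$ when $f$ is a function of polynomial growth.

For a spline $g$ write $[g](x)=g^{(n)}(x+)-g^{(n)}(x-)$, so that $g^{(m)}=\sum_x[g](x)\delta_x$. By equivalence of norms on polynomials, $[\Psi]$ and $[\psi]$ decay exponentially. Thus $\Psi,\psi\in\mathcal T$.

Let $\mathcal T_0$ consist of those $g\in\mathcal T$ that annihilate polynomials of degree at most $n$. For such $g$, the function
$$g^\flat(x)=\frac1{n!}\int_x^\infty(y-x)^ng(y)\,dy$$
is continuous and rapidly decreasing, and $(g^\flat)^{(m)}=(-1)^mg$. If $g$ decays exponentially, so do $g^\flat$ and its first derivative. If $h$ is a function and $h^{(m)}$ a measure, both of polynomial growth, integration by parts gives
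$$\langle h,g_{j,z}\rangle=2^{-jn}\int g^\flat(2^jy-z)\,dh^{(m)}(y),\qquad g\in\mathcal T_0.\tag{5}$$

Call $H\ge0$ *$l$-moderate* if $H(y)\le(1+2^l|x-y|)^aH(x)$ for all $x,y$. The function $c_l^*$ is an example.

**Lemma 1.** Let $j,l\ge0$ and $|2^jx-z|\le2$, and let $H$ be $l$-moderate.

(a) If $l\ge j$, $g\in\mathcal T$, and $h$ is continuous of polynomial growth with $|h|\le H$, then
$$|\langle2^{-lm}h^{(m)},g_{j,z}\rangle|\lesssim2^{-(l-j)(m-a)}H(x).$$

(b) If $l\le j$ and $g\in\mathcal T_0$, then
$$2^{-jn}\int|g^\flat(2^jy-z)|\,2^{lm}H(y)\,dy\lesssim2^{-(j-l)m}H(x).$$

*Proof.* By (4), the left side in (a) equals $2^{(j-l)m}\big|\int h(2^{-j}(y+z))\,dg^{(m)}(y)\big|$. The integrand is bounded by $2^{(l-j)a}(3+|y|)^aH(x)$. For (b), use $H(y)\le(3+|2^jy-z|)^aH(x)$. ∎

### Littlewood–Paley pieces

Let $f=\sum_{l\ge0}f_l$, $f_l=\varphi_l*f$, be the usual decomposition, so that $\|f\|_A=\|(2^{ls}f_l)\|_X$. For $l\ge1$, $\varphi_l=2^l\varphi(2^l\cdot)$ with $\widehat\varphi$ supported in an annulus. The function
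$$f_l^\sharp(x)=\sup_y|f_l(y)|(1+2^l|x-y|)^{-a}$$
is $l$-moderate, and Peetre's inequality [T1] states that $\|(2^{ls}f_l^\sharp)\|_X\lesssim\|f\|_A$.

Convolving $f_l$ with dilates of fixed Schwartz functions gives
$$|f_l^{(m)}|\lesssim2^{lm}f_l^\sharp\quad(l\ge0),\qquad f_l=2^{-lm}h_l^{(m)}\ \text{ with }\ |h_l|\lesssim f_l^\sharp\quad(l\ge1).\tag{6}$$
For $f\in\mathcal B$ the series $\sum2^{-lm}h_l$ converges uniformly. Hence $\mathcal B\subset\mathcal R$, and $\langle f,g\rangle=\sum_l\langle f_l,g\rangle$ for $f\in\mathcal B$, $g\in\mathcal T$. Finally, $A\subset\mathcal B$ when $s>1/p-m$ [T1, 2.7.1].

## 3. Reduction to jumps

For $f\in\mathcal R$ and $j\ge0$ define splines of polynomial growth by
$$E_jf=\sum_k\langle f,\Psi_{j,k}\rangle\Psi(2^j\cdot-k),\qquad Q_jf=\sum_kd_{j,k}\psi(2^j\cdot-k),\qquad Q_{-1}=E_0 .$$
By Fubini's theorem, $E_j$ and $Q_j$ are symmetric for the pairing (4). So the identity $E_{j+1}-E_j=Q_j$ extends from $L_2$ to $\mathcal R$. Define
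$$J_{j,k}=J_{j,k}(f)=[E_jf](2^{-j}k),\qquad j\ge0 .$$
Then $J_{j,k}=2^{jn}\langle f,\lambda_{j,k}\rangle$, where $\lambda=\sum_\nu[\Psi](-\nu)\Psi(\cdot-\nu)$ is an exponentially decaying spline.

For an array $Y=(Y_{j,k})_{j\ge0}$ put
$$(S_iY)_{j,k}=Y_{j-i,\,2^{-i}k},\qquad (T_iY)_{j,k}=Y_{j+i,\,2^ik},\qquad \nabla Y=Y-S_1Y .$$
Entries with a negative level or a non-integer position are read as zero. Telescoping gives, entrywise,
$$Y=\sum_{i\ge0}S_i\nabla Y,\qquad Y=T_KY-\sum_{i=1}^KT_i\nabla Y.\tag{7}$$
We have $(\nabla J)_{j,k}=[Q_{j-1}f](2^{-j}k)$, so $(\nabla J)_j\lesssim2^{jn}d_{j-1}^*$. Therefore
$$\|\nabla J\|_{(t)}\lesssim\|d\|_{(s)}.\tag{8}$$

**Lemma 2.** We have $\psi,\lambda\in\mathcal T_0$. The functions $\rho=\psi^\flat$ and $\Lambda=\lambda^\flat$ have the following properties.

(a) $\rho=0$ on $\mathbb Z$, $\Lambda(0)=1$, and $\Lambda=0$ on $\mathbb Z\setminus\{0\}$.

(b) There are $c,C,\gamma>0$ such that, for $|x|\le\frac12$, we have $|\rho(k-x)|\le C|x|e^{-\gamma|k|}$ for all integers $k$, and $|\rho(k-x)|\ge c|x|$ for some integer $|k|\le C$.

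(c) $\int\rho\ne0$, and $[\psi](k)\ne0$ for some integer $k$.

*Proof.* A spline $P$ with integer knots and polynomial growth is a B-spline series with polynomially growing coefficients. Hence $\int P\psi=0$ and $E_0P=P$, so $\int P\lambda=[P](0)$. Taking for $P$ the polynomials and the functions $(\cdot-k)_+^n/n!$ gives $\psi,\lambda\in\mathcal T_0$ and (a). The upper bound in (b) follows from (a) and the decay of $\rho'$.

Let $P_\pm=\sum_k(\pm1)^k\rho(\cdot-k)$. These functions vanish at $0$. They are not identically zero, since $\int P_\pm^{(m)}\psi=(-1)^m$. Their derivatives of order $2m$ are measures on $\frac12\mathbb Z$, and $P_+^{(2m)}$ has mean zero over a period.

Consider the Euler spline
$$\mathcal E(x)=\sum_{k\ge1\text{ odd}}k^{-2m}\cos\pi kx .$$
Its derivative of order $2m$ is a nonzero multiple of $\sum(-1)^k\delta_k$. By antiperiodicity, $P_-$ is a combination of $\mathcal E$ and $\mathcal E(\cdot-\frac12)$. By periodicity, $P_+$ is a combination of $1$ and $\mathcal E(2\cdot)$. Since $\mathcal E(0)>0=\mathcal E(-\frac12)$, evaluation at $0$ gives
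$$P_-=\beta_-\mathcal E(\cdot-\tfrac12),\qquad P_+=\beta_+\big(\mathcal E(2\cdot)-\mathcal E(0)\big),\qquad\beta_\pm\ne0 .$$
Thus $\int\rho=\int_0^1P_+\ne0$, and $P_+^{(2m)}$ has an atom at $0$. This proves (c).

Finally, $|\mathcal E(x-\frac12)|\gtrsim|x|$ on $[-\frac12,\frac12]$. For $m=1$ the function is linear there. For $m\ge2$, write it as $\sum_{k\text{ odd}}\pm k^{-2m}\sin\pi kx$ and use $|\sin ky|\le k|\sin y|$ and $\sum_{k\ge3}k^{-3}<1$. Hence $\sum_k|\rho(k-x)|\ge|P_-(-x)|\gtrsim|x|$. Together with the upper bound, this gives the lower bound in (b). ∎

By (1), replacing $\psi$ by an integer translate changes $\mathcal N_\theta$ only up to equivalence. **We assume from now on that $[\psi](0)\ne0$.**

**Lemma 3.** Let $f\in\mathcal R$ and $g\in\mathcal T$. Then $\langle E_jf,g\rangle\to\langle f,g\rangle$. Moreover, if $|2^jx-z|\le2$, then
$$|\langle f-E_jf,g_{j,z}\rangle|\lesssim\sum_{l\ge j}2^{-(l-j)(m-a)}d_l^*(x).\tag{9}$$
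If $g\in\mathcal T_0$, then
$$\langle E_jf,g_{j,z}\rangle=2^{-jn}\sum_\nu J_{j,\nu}\,g^\flat(\nu-z).\tag{10}$$

*Proof.* By (5),
$$(E_jg)^{(m)}=\sum_k\Big(\int\Lambda(2^jy-k)\,dg^{(m)}(y)\Big)\delta_{2^{-j}k}.$$
Each absolute moment of these measures is bounded uniformly in $j$. They converge to $g^{(m)}$ as distributions, because $E_jg\to g$ in $L_2$. They therefore converge against every continuous function of polynomial growth. So $\langle E_jf,g\rangle=\langle f,E_jg\rangle\to\langle f,g\rangle$.

It follows that $\langle f-E_jf,g_{j,z}\rangle=\sum_{l\ge j}\langle Q_lf,g_{j,z}\rangle$. Lemma 1(a), with $h=\sum_kd_{l,k}\rho(2^l\cdot-k)$, gives (9). Formula (10) is a case of (5). ∎

**Proposition 4.** Assume (R). For all $f\in\mathcal R$,
$$\mathcal N_\theta(f)\lesssim\|f\|_A\approx\|d\|_{(s)}+\|J\|_{(t)} .$$

*Proof.* Let $f\in A$, $g\in\{\psi,\lambda\}$ and $|2^jx-z|\le2$. By (5), (6) and Lemma 1,
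$$|\langle f,g_{j,z}\rangle|\lesssim\sum_{l\le j}2^{-(j-l)m}f_l^\sharp(x)+\sum_{l>j}2^{-(l-j)(m-a)}f_l^\sharp(x).$$
The same bound holds for $g=\Psi$ and $j=0$, where the term $l=0$ is estimated directly. By (2), (3) and Peetre's inequality, $\mathcal N_\theta(f)+\|J\|_{(t)}\lesssim\|f\|_A$.

Conversely, let $f\in\mathcal R$ and $j\ge1$. Apply (9) and (10) with $g=\varphi(-\cdot)$ and $z=2^jx$. This gives
$$|f_j(x)|\lesssim2^{-jn}J_j^*(x)+\sum_{l\ge j}2^{-(l-j)(m-a)}d_l^*(x).$$
For $j=0$ use (9) and $|\varphi_0*E_0f|\lesssim d_{-1}^*$. Now apply (1) and (2). ∎

**Proposition 5.** Let $s>\sigma-m$. For all $f\in\mathcal R$, uniformly in $\theta$,
$$\mathcal N_\theta(f)\approx\|d\|_{(s)}+\|\theta J\|_{(t)} .$$

*Proof.* Put $v_{j,k}=\sum_\nu J_{j,\nu}\rho(\nu-k-\theta_j)$. By (9), (10) and (2),
$$\mathcal N_\theta(f)\approx\|d\|_{(s)}+\|v\|_{(t)}.$$
Lemma 2(b) and (1) give $\|v\|_{(t)}\lesssim\|\theta J\|_{(t)}$.

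For the converse, write $J=J'+J''$, where $J'$ keeps the entries with $k\in2^K\mathbb Z$ and $K$ is chosen below. At the other entries, only the terms $i<K$ contribute to the first sum in (7). Since trivially $\|S_iY\|_{(t)}\le2^{it}\|Y\|_{(t)}$, (8) gives
$$\|J''\|_{(t)}\lesssim_K\|d\|_{(s)} .$$

Choose $|k_j|\le C$ with $|\rho(k_j-\theta_j)|\ge c|\theta_j|$. Isolating the term $\nu=k$ in $v_{j,k-k_j}$ gives
$$|\theta_jJ_{j,k}|\le C_1|v_{j,k-k_j}|+C_1\sum_{\nu\ne k}e^{-\gamma|\nu-k|}|\theta_jJ_{j,\nu}|,$$
with $C_1$ independent of $K$. Fix $j$, and put $U_k=|\theta_jJ'_{j,k}|$ and
$$b_k=C_1|v_{j,k-k_j}|+C_1\sum_\nu e^{-\gamma|\nu-k|}|J''_{j,\nu}|,\qquad \kappa_\nu=C_1e^{-\gamma|\nu|}1_{|\nu|\ge2^K}.$$
Then $U\le b+\kappa*U$.

Choose $K$ so that $\sum_\nu\kappa_\nu e^{\gamma|\nu|/2}\le\frac12$. The convolution powers then satisfy $\sum_\nu(\kappa^{*i})_\nu e^{\gamma|\nu|/2}\le2^{-i}$. Since $U$ grows polynomially, $\kappa^{*i}*U\to0$ pointwise. Iteration yields
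$$U_k\le2\sum_\nu e^{-\gamma|\nu|/2}b_{k-\nu}.$$
By (1), $\|\theta J'\|_{(t)}\lesssim\|v\|_{(t)}+\|J''\|_{(t)}$. Since $|\theta J''|\le|J''|$, this completes the proof. ∎

## 4. Discrete Hardy inequalities

In this section $t$ is any real number; (R) is not assumed.

A *chain* is the set of all indices $(j,k)$, $j\ge0$, with a given value of $2^{-j}k$. If $Y$ is supported on one chain and has value $y_j$ at level $j$, then
$$\|Y\|_{(t)}\approx\|(2^{j(t-1/p)}y_j)_j\|_{\ell_\tau}.\tag{11}$$
In the $B$-case this is an identity. In the $F$-case, the Fefferman–Stein inequality allows each interval to be replaced by its right half, and these halves are disjoint.

Let $\Gamma_{j,i}=\bigcup_kI_{j+i,2^ik}$. This is the set of points whose binary digits in places $j+1,\dots,j+i$ vanish.

**Lemma 6.** If $\alpha<\min(1/p,1/r)$ and $a>\sigma$, then
$$\|S_iY\|_{(t)}\lesssim2^{i(t-\alpha)}\|Y\|_{(t)},\qquad\|T_iY\|_{(t)}\lesssim2^{i(a-t)}\|Y\|_{(t)} .$$

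*Proof.* The second bound follows from $(T_iY)_j\le(1+2^i)^aY_{j+i}^*$ and (1). The first amounts to
$$\|(y_j1_{\Gamma_{j,i}})_j\|_X\lesssim2^{-i\alpha}\|(y_j)\|_X$$
for functions $y_j\ge0$ that are constant on each $I_{j,k}$. This is clear in the $B$-case and when $\alpha\le0$.

In the remaining case, replace $y_j$ by $y_j^\varepsilon$ and $(p,q,\alpha)$ by $(p/\varepsilon,q/\varepsilon,\varepsilon\alpha)$. We may thus assume $1<p,q<\infty$. Let $1/w=1-\alpha$, so that $w<\min(p',q')$. Hölder's inequality on each $I_{j,k}$ gives
$$\int y_j1_{\Gamma_{j,i}}|h_j|\le2^{-i\alpha}\int y_jM_wh_j .$$
Conclude by duality and the Fefferman–Stein inequality in $L_{p'}(\ell_{q'})$. ∎

**Proposition 7.** Let $Y=(Y_{j,k})_{j\ge0}$ be any array.

(a) In regime I, $\|Y\|_{(t)}\lesssim\|\nabla Y\|_{(t)}$.

(b) In regime II the same inequality holds, provided that $\|\epsilon Y\|_{(t)}<\infty$ for some sequence $\epsilon=(\epsilon_j)$ satisfying (D).

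(c) If (G) holds, then $\|Y\|_{(t)}\lesssim\|\nabla Y\|_{(t)}+\|\theta Y\|_{(t)}$ for every $t$.

*Proof.* (a) Use the first identity in (7) and Lemma 6 with $\alpha>t$.

(c) By (G) and the second identity in (7),
$$|Y|\le\sum_{i=0}^K\big(K|T_i(\theta Y)|+|T_i\nabla Y|\big)$$
entrywise. Apply Lemma 6.

(b) Assume $\|\nabla Y\|_{(t)}<\infty$. Since $|(\nabla Y)_{j,k}|\le2^{-j(t-1/p)}\|\nabla Y\|_{(t)}$, the array $Y$ has a limit along every chain. By (11) and (D), a nonzero limit would force $\|\epsilon Y\|_{(t)}=\infty$. So all these limits vanish, and
$$Y=-\sum_{i\ge1}T_i\nabla Y.\tag{12}$$
If $t>\sigma$, Lemma 6 with $a<t$ finishes the proof.

There remains the $F$-case with $1/p<t<1/q$. Here we use (7) at some entries and (12) at the others.

For $I=I_{j,k}$, $j\ge0$, put
$$y_I=2^{jt}|Y_{j,k}|,\qquad z_I=2^{jt}|(\nabla Y)_{j,k}|,\qquad I^i=I_{j+i,2^ik}.$$
Let $Z=(\sum_Iz_I^q1_I)^{1/q}$, and write $h_I$ for the mean of $h$ on $I$. By duality in $L_{p/q}$, it suffices to prove
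$$\sum_Iy_I^q|I|h_I\lesssim\|Z\|_p^q\qquad\text{for }h\ge0,\ \|h\|_{(p/q)'}=1.\tag{13}$$

We use principal intervals in the sense of Muckenhoupt and Wheeden. The intervals $I_{0,k}$ are principal. If $P$ is principal, so are the maximal dyadic $I\subset P$ with $h_I>2h_P$. Removing these from $P$ leaves a set $\Omega_P$ with $|\Omega_P|\ge|P|/2$, and the sets $\Omega_P$ are pairwise disjoint. Let $\pi(I)$ be the smallest principal interval containing $I$. Then $h_I\le2h_{\pi(I)}$.

*Intervals $I$ whose left endpoint differs from that of $\pi(I)$.* If $I=Q^i$, then $Q\subset\pi(I)$, and so $h_I\le2\inf_QMh$. Fix $t<t_1<1/q$. The first identity in (7) gives
$$y_I\le\sum_{Q^i=I}2^{it}z_Q,\qquad\text{hence}\qquad y_I^q\lesssim\sum_{Q^i=I}2^{it_1q}z_Q^q .$$
These intervals therefore contribute to (13) at most a constant times
$$\sum_{i\ge0}2^{i(t_1q-1)}\sum_Qz_Q^q|Q|\inf_QMh\lesssim\int Z^qMh\lesssim\|Z\|_p^q .$$

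*Intervals $I=P^i$ with $P=\pi(I)$.* Fix $1/t<w<p$. Since $Z\ge z_{P^l}$ on $P^l$, we have $z_{P^l}\le2^{l/w}\inf_PM_wZ$. By (12),
$$y_{P^i}\le2^{it}\sum_{l>i}2^{-lt}z_{P^l}\lesssim2^{it}\inf_PM_wZ .$$
These intervals contribute at most a constant times
$$\sum_{i\ge0}2^{i(tq-1)}\sum_P|\Omega_P|\,h_P\inf_P(M_wZ)^q\lesssim\int(M_wZ)^qMh\lesssim\|Z\|_p^q .$$
This proves (13). ∎

## 5. Proof of Theorem 1(b)

Assume (R).

### Sufficiency

By Proposition 4, it is enough to prove $\|J\|_{(t)}\lesssim\mathcal N_\theta(f)$. Let $f\in\mathcal R$ with $\mathcal N_\theta(f)<\infty$. By (8) and Proposition 5,
$$\|\nabla J\|_{(t)}+\|\theta J\|_{(t)}\lesssim\mathcal N_\theta(f).$$
Proposition 7 now gives (Ch) in regime I, in regime II under (D), and in every regime under (G).

In regime II, if $f\in A$, then $\|J\|_{(t)}<\infty$ by Proposition 4. So Proposition 7(b) applies with $\epsilon\equiv1$. This proves the equivalence on $A$ for every $\theta$.

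### Necessity of (D) in regime II

Let $f$ be the B-spline with knots $0,\dots,m$. Then $E_jf=f$ for all $j\ge0$, and $\|d\|_{(s)}<\infty$. The array $J$ is a nonzero constant on each of $m+1$ chains and vanishes elsewhere. By (11) and Proposition 4, $f\notin A$. If (D) fails, then $\mathcal N_\theta(f)<\infty$ by (11) and Proposition 5. So (Ch) fails.

### Necessity of (G) in regime III

We first realize any finite array, up to a controlled error, as the jump array of a smooth function.

**Lemma 8.** For each finitely supported $Y$ there is $f\in C_c^\infty$ with
$$\|d(f)\|_{(s)}+\|J(f)-Y\|_{(t)}\lesssim\|\nabla Y\|_{(t)} .$$

*Proof.* Choose $\eta\in C_c^\infty$ such that $\delta_0-\eta$ annihilates polynomials of degree less than $2m$. Then $\delta_0-\eta=\Theta^{(2m)}$ for a continuous, compactly supported $\Theta$. Put
$$c_{l,\nu}=2^{-ln}(\nabla Y)_{l,\nu},\qquad \phi_l=\sum_\nu c_{l,\nu}\Theta^{(m)}(2^l\cdot-\nu),\qquad f=\sum_l\phi_l .$$
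Then
$$\phi_l^{(m)}=\sum_\nu(\nabla Y)_{l,\nu}\,\delta_{2^{-l}\nu}-2^{lm}\sum_\nu c_{l,\nu}\,\eta(2^l\cdot-\nu).$$
The sum of $\nabla Y$ over any chain is zero. So the point masses cancel in $f^{(m)}$, and $f\in C_c^\infty$.

Let $g\in\{\psi,\lambda\}$ and $x\in I_{j,k}$. Use (5) and Lemma 1(b) for $l\le j$, and Lemma 1(a) for $l>j$. This shows that $\langle f,g_{j,k}\rangle$ equals
$$2^{-jn}\sum_{l\le j}\sum_\nu(\nabla Y)_{l,\nu}\,g^\flat(2^{j-l}\nu-k),$$
up to an error bounded by a constant times
$$\sum_{l\le j}2^{-(j-l)m}c_l^*(x)+\sum_{l>j}2^{-(l-j)(m-a)}c_l^*(x).$$
By Lemma 2(a) and (7), the main term is $0$ for $g=\psi$ and $2^{-jn}Y_{j,k}$ for $g=\lambda$. The coefficients $d_{-1,k}$ are estimated by Lemma 1(a) with $j=0$. Now use (1)–(3) and $\|c\|_{(s)}=\|\nabla Y\|_{(t)}$. ∎

Suppose that (Eq) holds and (G) fails. Lemma 8 and Propositions 4 and 5 give
$$\|Y\|_{(t)}\le C_2\big(\|\nabla Y\|_{(t)}+\|\theta Y\|_{(t)}\big)$$
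for all finitely supported $Y$. There are arbitrarily long runs of consecutive levels on which $|\theta_j|\le1/(2C_2)$. For finitely supported $Y$ living on such a run,
$$\|Y\|_{(t)}\le2C_2\|\nabla Y\|_{(t)}.\tag{14}$$

We contradict (14) in each part of regime III. For $y=(y_0,\dots,y_{2N})$ with $y_{2N}=0$, put $y_i'=y_i-y_{i-1}$, where $y_{-1}=0$.

**Case $t=1/p$.** Place $y_i=\min(i,2N-i)$ on one chain, within a run. By (11),
$$\|Y\|_{(t)}/\|\nabla Y\|_{(t)}\approx\|y\|_{\ell_\tau}/\|y'\|_{\ell_\tau}\gtrsim N.$$

The other two cases concern only $F$-spaces. Take $R$ consecutive blocks of levels $\{j_b,\dots,j_b+2N\}$, $1\le b\le R$, within a run. Define $Y[y]$ by
$$Y[y]_{j_b+i,\,2^ik}=2^{-j_bt}y_i\qquad(0\le i\le2N,\ 0\le k<2^{j_b}),$$
with all other entries zero. Then $\nabla Y[y]=Y[y']$, and
$$\Phi(y):=\|Y[y]\|_{(t)}=\Big\|\Big(\sum_{b=1}^R\sum_{i=0}^{2N}2^{itq}|y_i|^q1_{\Gamma_{j_b,i}}\Big)^{1/q}\Big\|_{L_p[0,1)} .$$
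On $[0,1)$ the event $\Gamma_{j_b,i}$ has probability $2^{-i}$. Different blocks involve different binary digits, so they are independent.

**Case $t=1/q$.** The law of large numbers and bounded convergence give $R^{-1/q}\Phi(y)\to\|y\|_{\ell_q}$ as $R\to\infty$. For $q=\infty$ the same limit holds, because the probability of $\bigcup_b\Gamma_{j_b,2N}$ tends to $1$. With $y_i=\min(i,2N-i)$ and $R$ large, we get $\Phi(y)/\Phi(y')\gtrsim N$.

**Case $1/q<t<1/p$.** Take $R=2^N$ and $y_i=1$ for $0\le i<2N$. The union $\bigcup_b\Gamma_{j_b,N}$ has probability at least $1-e^{-1}$, so $\Phi(y)\gtrsim2^{Nt}$. The only nonzero entries of $y'$ are $y_0'=1$ and $y_{2N}'=-1$. Since $p<q$,
$$\Phi(y')\lesssim R^{1/q}+2^{2Nt}(R2^{-2N})^{1/p}=2^{Nt}\big(2^{N(1/q-t)}+2^{N(t-1/p)}\big)=o(2^{Nt}).$$

In each case (14) fails for large $N$. This proves Theorem 1(b). ∎

## 6. Proof of Theorem 1(a)

We show that, outside (R), the inequality $\|d\|_{(s)}\lesssim\|f\|_A$ fails for Schwartz functions.

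### The case $s\ge m$

For Schwartz $f$, formula (5) gives, pointwise,
$$2^{jm}d_j(x)\to\Big|\int\rho\,\Big|\cdot|f^{(m)}(x)| .$$
Recall that $\int\rho\ne0$. If $s>m$ or $q<\infty$, it follows that $\|d\|_{(s)}=\infty$ for every Schwartz function $f\ne0$.

If $s=m$ and $q=\infty$, it follows that $\|d\|_{(s)}\gtrsim\|f^{(m)}\|_p$. Take a Schwartz function $\chi$ with no zeros in $[0,2\pi]$ and with $\operatorname{supp}\widehat\chi\subset[-1,1]$. Put
$$f(x)=\chi(x)\sum_{l=1}^N4^{-lm}e^{i4^lx}.$$
Each Littlewood–Paley piece involves boundedly many terms, so $\|f\|_A\lesssim1$. On the other hand, $f^{(m)}=i^m\chi\sum_le^{i4^lx}+O(1)$. This lacunary sum has $L_p(0,2\pi)$ quasi-norm $\gtrsim\sqrt N$ for every $p>0$ [Z, Ch. V, §8]. Hence $\|f^{(m)}\|_p\to\infty$.

### The case $s\le\sigma-m$

Put $\mu=s+m\le\sigma$. Choose $\zeta\in C_c^\infty(-\frac14,\frac14)$ with $\zeta(0)=1$ and sufficiently many vanishing moments. For a finite array $\beta$ let
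$$f=\Big(\sum_{l,\nu}\beta_{l,\nu}\,\zeta(2^l\cdot-\nu)\Big)^{(m)}.$$
The estimate for sums of smooth atoms ([FJ], [T2, §1.5]) gives $\|f\|_A\lesssim\|\beta\|_{(\mu)}$. By (4), for $0\le j\le l$ the term $(l,\nu)$ contributes to $d_{j,k}$ exactly
$$(-1)^m2^{jm}\beta_{l,\nu}\,[\psi](2^{j-l}\nu-k).\tag{15}$$

*Suppose $\mu\le1/p$.* Let $\beta_{l,0}=1$ for $N<l\le2N$, with all other entries zero. Then $|d_{j,0}|=N2^{jm}|[\psi](0)|$ for $1\le j\le N$. Since $2^{j(\mu-1/p)}$ is nonincreasing, (11) gives $\|d\|_{(s)}\gtrsim N\|\beta\|_{(\mu)}\gtrsim N\|f\|_A$.

*Suppose $1/p<\mu\le1/q$, in the $F$-case.* Let $j_b=b(N+1)$ for $1\le b\le R$. With independent random signs $\varepsilon_b$, put
$$\beta_{j_b+N,\,2^Nk}=\varepsilon_b2^{-j_b\mu}\qquad(0\le k<2^{j_b}),$$
with all other entries zero. As in §5, the law of large numbers gives, for $R$ large depending on $N$,
$$\|f\|_A^q\lesssim\|\beta\|_{(\mu)}^q\lesssim R\,2^{N(\mu q-1)} .$$

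Let $0\le k<2^{j_b}$ and $0\le i\le N$. By (15), block $b$ contributes to $2^{(j_b+i)s}d_{j_b+i,2^ik}$ a term of modulus
$$2^{i\mu}\Big|\sum_{0\le k'<2^{j_b}}[\psi]\big(2^i(k'-k)\big)\Big| .$$
By exponential decay, this is at least $\frac12 2^{i\mu}|[\psi](0)|$ for $i\ge i_0$, where $i_0$ depends only on $\psi$. With probability at least $\frac12$, adding the other blocks does not decrease the modulus. Since $p>q$, Hölder's inequality on $[0,1]$ gives
$$\mathbb E\|d\|_{(s)}^q\ge\mathbb E\int_0^1\sum_j(2^{js}d_j)^q\gtrsim R\sum_{i=i_0}^N2^{i(\mu q-1)}\ge(N-i_0)\,R\,2^{N(\mu q-1)} .$$
So for some choice of signs, $\|d\|_{(s)}^q\gtrsim(N-i_0)\|f\|_A^q$. ∎

## 7. Proof of Theorem 2

Here $t=1$, and Proposition 5 applies. Write $\|f\|_W=\|f\|_p+\|f^{(m)}\|_p$, where the last term is the total variation if $p=1$. Note that
$$\|Y\|_{(1)}=\sup_j2^{j/p'}\|Y_{j,\cdot}\|_{\ell_p}.$$

If $f\in W$, then (5) and Hölder's inequality bound the $\ell_p$ norms of row $j\ge0$ of $d$ and $d^\theta$ by $C2^{-jn-j/p'}\|f^{(m)}\|_p$. Row $-1$ is bounded by $C\|f\|_p$. So $\mathcal N_\theta(f)\lesssim\|f\|_W$.

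Conversely, let $f\in\mathcal R$ with $\mathcal N_\theta(f)<\infty$. By Lemma 3,
$$\|f\|_p\le\sum_j\|Q_jf\|_p\lesssim\sum_j\|d_j\|_p\lesssim\|d\|_{(m)} .$$
For $g\in C_c^\infty$, Lemma 3 also shows that $f^{(m)}$ applied to $g$ equals $\lim_j\sum_kJ_{j,k}\,g(2^{-j}k)$. Hölder's inequality and duality give
$$\|f^{(m)}\|_p\le\liminf_j2^{j/p'}\|J_{j,\cdot}\|_{\ell_p}.\tag{16}$$

Let $p>1$. Then $t=1$ is in regime II, and the stated condition is (D). If it holds, then (8) and Propositions 5 and 7(b) bound the right side of (16) by $C\|d\|_{(m)}$. If it fails, the B-spline of §5 has finite $\mathcal N_\theta$ and is not in $W$.

Let $p=1$. If $\limsup|\theta_j|>0$, the right side of (16) is at most
$$\|\theta J\|_{(1)}\big/\limsup_j|\theta_j|\lesssim\mathcal N_\theta(f).$$
If $\theta_j\to0$, take
$$f=\sum_{l=j_0}^{j_0+N-1}2^{-ln}\psi(2^l\cdot).$$
Then $\|d\|_{(m)}=1$. The rows of $J$ vanish for $j\le j_0$ and have $\ell_1$ norm $O(N)$. By Proposition 5,
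$$\mathcal N_\theta(f)\lesssim1+N\sup_{j>j_0}|\theta_j|,\qquad\text{while}\qquad\|f\|_W\ge N|[\psi](0)| .$$
Letting $j_0\to\infty$ and then $N\to\infty$ shows that (Ch) fails. ∎

**Remark.** Theorems 1 and 2 also hold with $\Psi,\psi$ replaced by the B-spline and the Chui–Wang wavelet [CW]. Each of these is obtained from $\Psi$ or $\psi$ by an exponentially decaying filter whose symbol has no zeros on the unit circle. The inverse filter also decays exponentially, so by (1) the quantity $\mathcal N_\theta$ changes only up to equivalence.
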